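# A short proof of asymptotic stability for non-isothermal detailed balanced reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a short and self-contained proof of a theorem of Fang, van der Schaft, and Gao: a non-isothermal detailed balanced network has exactly one equilibrium in each admissible positive stoichiometric-like compatibility class, and this equilibrium is locally asymptotically stable. The proof uses a single relative entropy of two states. When its second state is described by the inverse temperature and the $n$ mass amounts, it splits into $n+1$ functions of one variable, each tending to infinity at both ends of the half-line. The existence of the equilibrium follows at once, while symmetrizing the relative entropy gives uniqueness and differentiating it gives stability. Isolated, isothermal, and open systems are treated together.

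## 1. Introduction

A chemical reaction network (CRN) encodes a reacting mixture as a directed graph, and much of CRN theory asks what this graph implies for the dynamics. For mass-action systems at a fixed temperature, a basic answer goes back to Horn and Jackson [6]; see also [4, 12]. If the system has a positive detailed balanced equilibrium, then each positive stoichiometric compatibility class contains exactly one equilibrium, and that equilibrium is locally asymptotically stable.

When reactions heat or cool the mixture, the internal energy becomes a state variable and the rate coefficients vary along trajectories. Wang, Maschke, and van der Schaft [13] studied such systems in port-Hamiltonian form. Fang, van der Schaft, and Gao [3] then placed chemical reactions, mass fluxes, and heat exchange in one graph and extended the classical theorem to this model. Their proof, the only one we know, has two parts. Dissipation is derived from a Laplacian form of the dynamics. Existence is derived from four propositions on a Legendre transform of the entropy, which involve its growth along every ray, the low temperature limit of the free energies, and a theorem on unbounded convex sets.

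The present work proves the same theorem with less machinery. The main observation is that the function to be minimized separates into functions of one variable in suitable coordinates; see (3.5). Its sublevel sets then lie in compact boxes, and the analysis along rays disappears. The same formula replaces the computation of the Hessian of the entropy. Dissipation is checked reaction by reaction, without Laplacian matrices. We use only calculus and basic facts about differential equations, and no result of [3].

Several ingredients are known. Obtaining the equilibrium from a dual minimization problem is classical in the isothermal case [4] and corresponds to maximum likelihood estimation in Birch's theorem [2]. Its interpretation as minimizing a divergence over the set of equilibria is developed, at fixed temperature, in [7, 11]. Hopf, Kniely, and Mielke [5] use a dual entropy for reaction–diffusion systems with an energy variable. The coordinates we use form a mixed parametrization in the sense of exponential families [1], and the splitting is an instance of the chain rule for relative entropy. The dissipation identity is a form of the usual entropy production formula [10]. Finally, our Lyapunov function and the function we minimize both occur in [3]; see Remark 3.3. Our contribution is the short route from these functions to the theorem.

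The paper is arranged as follows. Section 2 recalls the model. Section 3 introduces the relative entropy and states its dissipation, and Section 4 treats existence, uniqueness, and stability. Section 5 concludes. Notation is listed in Appendix A, the required thermodynamic facts are proved in Appendix B, and the two theorems are proved in Appendix C.

## 2. Non-isothermal CRNs

In this section, we recall the model and the hypotheses of [3].

### 2.1. States and dynamics

Consider species $X_1,\dots,X_n$ in a unit volume. The state is $x=(U,N)$, where $U$ is the internal energy and $N$ is the vector of mass amounts. Let $R$ be the Boltzmann constant, $A_v$ the Avogadro number, and $\kappa=A_vR$. Species $i$ has a Hamiltonian $H_i\ge 0$, which determines its partition function, molar energy, and molar free energy:

$$
Z_i(T)=\int_{\Omega_i}e^{-H_i/(RT)}\,d\omega,\qquad
u_i(T)=\frac{A_v}{Z_i(T)}\int_{\Omega_i}H_i\,e^{-H_i/(RT)}\,d\omega,\qquad
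g_i(T)=-\kappa T\ln Z_i(T).
$$

We assume that $0<Z_i(T)<\infty$ for all $T>0$. In [3], a linear growth condition on $H_i$ is imposed to ensure this convergence, and we need nothing else from that condition. With $u(0)=\lim_{T\to0}u(T)$, the set of *positive states* is

$$
\mathcal X=\{(U,N): N\in\mathbb R^n_{>0},\ U>N^\top u(0)\}.
$$

The temperature of $x\in\mathcal X$ is the solution $T$ of $U=N^\top u(T)$. Proposition 2.1 below justifies these definitions.

Reaction $j\in\{1,\dots,r\}$ converts a complex $y_{\sigma_j}\in\mathbb Z^n_{\ge0}$ into a complex $y_{\pi_j}\in\mathbb Z^n_{\ge0}$ and changes the energy by $\Delta\mathcal U_j(x)$. Put $\Gamma_j=y_{\pi_j}-y_{\sigma_j}$ and $\xi_j=(\Delta\mathcal U_j,\Gamma_j)$, and let $\Gamma$ be the matrix with columns $\Gamma_j$. The dynamics is

$$
\dot x=f(x)=\sum_{j=1}^r v_j(x)\,\xi_j(x),\qquad
v_j=\tilde k_jT\exp\left\{-\frac{g_j^{\rm AS}(T)-y_{\sigma_j}^\top g(T)}{\kappa T}\right\}N^{y_{\sigma_j}}.
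\tag{2.1}
$$

Here $\tilde k_j>0$ is a constant, and the free energy $g_j^{\rm AS}$ of the activated state is a continuous function of $T$.

Throughout, the network is *reversible*: for each $j$, exactly one reaction $\tilde j$ has the substrate and product complexes of $j$ interchanged. The map $j\mapsto\tilde j$ is therefore an involution.

### 2.2. Thermodynamic conditions

Let $T_e>0$ be the temperature of the environment. The following are Conditions 1–5 of [3].

**Condition 1.** Each reaction is of one of four kinds:

- a chemical reaction, whose two complexes are distinct and nonzero;
- an inflow $\emptyset\to X_i$, with $\xi_j=(u_i(T_e),\delta_i)$;
- an outflow $X_i\to\emptyset$, with $\xi_j=-(u_i(T),\delta_i)$;
- a heat exchange $\emptyset\to\emptyset$, with $\xi_j=(T_e-T,0)$.

**Condition 2.** Either $\Delta\mathcal U_j=0$ for all chemical reactions, or all reactions are chemical and $\Delta\mathcal U_j=u(T_e)^\top\Gamma_j$.

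**Condition 3.** For inflows, outflows, and heat exchange, $g_j^{\rm AS}(T)=\kappa T\ln T+y_{\sigma_j}^\top g(T)$. Equivalently, $v_j=\tilde k_jN^{y_{\sigma_j}}$.

**Condition 4.** For chemical reactions, $g_j^{\rm AS}=g_{\tilde j}^{\rm AS}$.

**Condition 5.** For each $i$, $Z_i(T)\to\infty$ as $T\to\infty$.

It is convenient to work with the inverse temperature. We write

$$
b=\frac1{\kappa T},\qquad \ell_i(b)=\ln Z_i(T),\qquad e_i(b)=u_i(T),
$$

and attach to each $x=(U,N)\in\mathcal X$ the function of one variable

$$
\varphi_x(s)=sU+N^\top\ell(s),\qquad s>0.
$$

**Proposition 2.1.** *Under Condition 5, the following hold.*

1. *Each $\ell_i$ is smooth, $\ell_i'=-e_i$, and $e_i'<0$.*
2. *For $x\in\mathcal X$, the function $\varphi_x(s)$ tends to $+\infty$ as $s\to0$ and as $s\to\infty$. It has a unique minimizer, which is the unique solution $b$ of $U=N^\top e(b)$.*
3. *The map $(b,N)\mapsto(N^\top e(b),N)$ is a diffeomorphism from $\mathbb R^{n+1}_{>0}$ onto $\mathcal X$.*

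*Proof.* See Appendix B. ∎

**Example 2.2.** For monatomic ideal gases with ground state energies $\varepsilon_i$, we have $\ell_i(s)=-\varepsilon_is-\frac32\ln s+\text{const}$. Hence

$$
\varphi_x(s)=(U-N^\top\varepsilon)\,s-\tfrac32(\mathbf 1^\top N)\ln s+\text{const},
$$

which is unbounded at both ends of $(0,\infty)$ because $U>N^\top\varepsilon$.

### 2.3. Compatibility classes

We call the network *open* if it has an inflow, an outflow, or a heat exchange. Otherwise the vectors $\xi_j$ are constant, and we call the network *isolated* if all $\Delta\mathcal U_j$ vanish and *isothermal* if not. The stoichiometric-like subspace, denoted by $\operatorname{Im}\tilde\Gamma$ in [3], is

$$
\mathcal V=\begin{cases}\mathbb R\times\operatorname{Im}\Gamma, & \text{if the network is open},\\ \operatorname{span}\{\xi_1,\dots,\xi_r\}, & \text{otherwise}.\end{cases}
$$

Thus, at every state, $\mathcal V$ is spanned by the vectors $\xi_j(x)$, together with $(1,0)$ in the open case. In particular, $f(x)\in\mathcal V$.

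The *positive stoichiometric-like compatibility classes* are the sets

$$
\mathcal{PS}(x^o)=(x^o+\mathcal V)\cap\mathcal X,\qquad x^o\in\mathcal X.
$$

A class is *admissible* if the network is not isothermal, or if $U^o=(N^o)^\top u(T_e)$. These are the classes considered in [3]. For an isothermal network, $U-N^\top u(T_e)$ is constant on each class, so $T=T_e$ throughout an admissible class.

## 3. Detailed balanced networks and their dissipation

In this section, we define the relative entropy and identify the equilibria through its dissipation. From now on, Conditions 1–5 are in force.

### 3.1. Detailed balance

**Definition 3.1** ([3]). A state $x\in\mathcal X$ is a *detailed balanced equilibrium* if $v_j(x)=v_{\tilde j}(x)$ and $\Delta\mathcal U_j(x)+\Delta\mathcal U_{\tilde j}(x)=0$ for all $j$.

Such a state satisfies $2f=\sum_jv_j(\xi_j+\xi_{\tilde j})=0$, so it is an equilibrium. The requirement on the energy changes always holds for chemical reactions, by Condition 2. For the other reactions it holds exactly when $T=T_e$, because each $u_i$ is strictly increasing. Therefore,

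$$
x\text{ is detailed balanced}\iff v_j(x)=v_{\tilde j}(x)\text{ for all }j,\text{ and }T=T_e\text{ if the network is open}.
\tag{3.1}
$$

As in [3], we assume that a detailed balanced equilibrium $x^*\in\mathcal X$ is given, with $U^*=(N^*)^\top u(T_e)$ if the network is isothermal. Then $T^*=T_e$ for both open and isothermal networks.

### 3.2. A relative entropy in separated form

Define the potentials of a state by

$$
\theta=\theta(x)=(-b,\eta),\qquad \eta=\operatorname{Ln}N-\ell(b).
$$

Since $N_i=\exp(\eta_i+\ell_i(b))$, Proposition 2.1 shows that $\theta$ is a diffeomorphism from $\mathcal X$ onto the open half-space $(-\infty,0)\times\mathbb R^n$. Differentiating this expression for $N_i$ and summing over $i$ gives the Gibbs–Duhem relation

$$
d(\mathbf 1^\top N)=N^\top d\eta-N^\top e(b)\,db=x^\top d\theta .
\tag{3.2}
$$

For two positive states $x$ and $\hat x$, we set

$$
\mathcal D(x,\hat x)=(\theta-\hat\theta)^\top x-\mathbf 1^\top(N-\hat N).
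\tag{3.3}
$$

**Proposition 3.2.** *The function $\mathcal D$ has the following properties.*

1. *$\mathcal D(x,\hat x)\ge0$, with equality if and only if $x=\hat x$.*
2. *For fixed $x$, every sublevel set of $\mathcal D(x,\cdot)$ is a compact subset of $\mathcal X$.*
3. *Its differential is*
$$
d\mathcal D=(\theta-\hat\theta)^\top dx+(\hat x-x)^\top d\hat\theta .
\tag{3.4}
$$

*Proof.* Substituting the definition of $\theta$ into (3.3) yields

$$
\boxed{\ \mathcal D(x,\hat x)=\sum_{i=1}^n\left(\hat N_i-N_i-N_i\ln\frac{\hat N_i}{N_i}\right)+\Big(\varphi_x(\hat b)-\varphi_x(b)\Big).\ }
\tag{3.5}
$$

Fix $x$. Each of the $n+1$ terms is a continuous function of just one of the coordinates $\hat N_1,\dots,\hat N_n,\hat b\in(0,\infty)$. It is nonnegative, vanishes only at the corresponding coordinate of $x$, and tends to $+\infty$ at both ends of $(0,\infty)$. This is elementary for the first $n$ terms, and it is Proposition 2.1(2) for the last.

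The first claim follows. So does the second, since in these coordinates a sublevel set is a closed subset of a compact box in $\mathbb R^{n+1}_{>0}$. For the third, differentiate (3.3) and apply (3.2) to both states. ∎

**Remark 3.3.** In the notation of [3], $\kappa\mathcal D(\cdot,x^*)$ is the availability function $S_{\mathcal A}$. Likewise, $\kappa\mathcal D(x^o,\cdot)$ is the shifted Legendre transform $\mathcal L_{\mathcal A}$, studied there in the variables $(\beta,\gamma)=\kappa(\theta-\theta^*)$. We do not use these identifications.

### 3.3. Dissipation and the equilibria

By (3.4), the derivative of $\mathcal D(\cdot,x^*)$ along (2.1) is $(\theta-\theta^*)^\top f$. The next theorem reproves the dissipation results of [3, Section 3.3] in the form we need.

**Theorem 3.4.** *Let $x$ belong to an admissible class. Then $(\theta-\theta^*)^\top f(x)\le0$, and the following statements are equivalent.*

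1. *$(\theta-\theta^*)^\top f(x)=0$.*
2. *$x$ is a detailed balanced equilibrium.*
3. *$x$ is an equilibrium.*
4. *$\theta-\theta^*\in\mathcal V^\perp$.*

*Proof.* See Appendix C.1, where the dissipation is written as a sum of nonpositive terms. ∎

## 4. Asymptotic stability of detailed balanced networks

In this section, we obtain the main theorem of [3] from the three properties of $\mathcal D$.

### 4.1. The proof scheme

By Theorem 3.4, the equilibria in an admissible class are the points where the class meets

$$
\mathcal M=\{x\in\mathcal X:\theta(x)-\theta^*\in\mathcal V^\perp\}.
$$

We find such a point by minimizing $\mathcal D$ in its second argument. We then use $\mathcal D$, as a function of its first argument, to prove stability.

**Proposition 4.1.** *For every $x^o\in\mathcal X$, the set $\mathcal M\cap\mathcal{PS}(x^o)$ consists of exactly one point.*

*Proof. Existence.* The set $\mathcal M$ is closed in $\mathcal X$ and contains $x^*$. By Proposition 3.2(2), $\mathcal D(x^o,\cdot)$ attains its minimum over $\mathcal M$ at some $\bar x$. Let $w\in\mathcal V^\perp$. Since $\theta(\mathcal X)$ is open, $\bar\theta+tw$ is the potential of a state in $\mathcal M$ for all small $|t|$. Differentiating at $t=0$ and using (3.4), we get $(\bar x-x^o)^\top w=0$. Hence $\bar x-x^o\in\mathcal V$.

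*Uniqueness.* If $x$ is also in the intersection, then $\theta-\bar\theta\in\mathcal V^\perp$ and $x-\bar x\in\mathcal V$. By (3.3),

$$
\mathcal D(x,\bar x)+\mathcal D(\bar x,x)=(\theta-\bar\theta)^\top(x-\bar x)=0,
$$

so $x=\bar x$ by Proposition 3.2(1). ∎

### 4.2. The main theorem

**Theorem 4.2** (Fang, van der Schaft, and Gao [3, Section 4.2]). *Let a reversible non-isothermal CRN satisfy Conditions 1–5 and have a positive detailed balanced equilibrium $(U^*,N^*)$, where $U^*=(N^*)^\top u(T_e)$ if the network is isothermal. Then every admissible class $\mathcal{PS}(U^o,N^o)$ contains exactly one equilibrium. This equilibrium is detailed balanced, and it is locally asymptotically stable relative to the class.*

*Proof.* See Appendix C.2. The equilibrium is the point $\bar x$ of Proposition 4.1, and $\mathcal D(\cdot,\bar x)$ is a strict Lyapunov function. ∎

### 4.3. Further remarks

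The simplification comes from the choice of coordinates. In the variables $(b,\eta)$, the function $\mathcal D(x^o,\cdot)$ contains the products $Z_i(T)e^{\eta_i}$. Along a ray with $T\to0$, one factor may vanish while the other diverges, and their rates must be compared. In the variables $(b,N)$, each product is itself a coordinate, so no comparison arises.

Formula (3.5) also shows what each hypothesis does. Positivity of $N^o$ keeps the amounts in a sublevel set away from zero. The inequality $U^o>(N^o)^\top u(0)$ keeps the temperature away from zero, and Condition 5 keeps it bounded.

As in [3], the stability statement is local. For constant rate coefficients, the recent preprints [8, 9] give proofs of global convergence and of persistence. We make no global claim for temperature-dependent rates.

## 5. Conclusion

We have reproved the main theorem of [3] under its original hypotheses, using the function $\mathcal D$ in three ways:

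1. its separated form gives the existence of an equilibrium in each admissible class;
2. its symmetrization gives uniqueness;
3. its derivative along trajectories gives detailed balance of every equilibrium and asymptotic stability.

The first two steps (Proposition 4.1) use nothing about the network except the subspace $\mathcal V$ and the state $x^*$. They may therefore be useful for other kinetics with the same thermodynamics.

## Appendix A. Notation

Vectors are columns, and $(U,N)$ denotes a vector in $\mathbb R^{n+1}$. The vector $\mathbf 1\in\mathbb R^n$ has all entries equal to one, and $\delta_i$ is the $i$-th unit vector. We write $N^y=\prod_iN_i^{y_i}$ and $\operatorname{Ln}N=(\ln N_1,\dots,\ln N_n)$. The symbols $u,g,\ell,e$ denote the vectors with entries $u_i,g_i,\ell_i,e_i$. A decoration on a state is inherited by its associated quantities; for example, $\hat x$ has inverse temperature $\hat b$ and potential $\hat\theta$.

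## Appendix B. Basic thermodynamics

*Proof of Proposition 2.1.* (1) Put $E_i=A_vH_i\ge0$, so that $\ell_i(s)=\ln\int e^{-sE_i}\,d\omega$. For each $k$, the function $E_i^ke^{-sE_i}$ is bounded by a constant multiple of $e^{-sE_i/2}$, with a constant that is locally uniform in $s>0$. We may therefore differentiate under the integral any number of times. This shows that $-\ell_i'=e_i$ is the mean of $E_i$ under the probability density proportional to $e^{-sE_i}$, and that $\ell_i''=-e_i'$ is its variance.

If the variance vanished, $H_i$ would be constant almost everywhere. Then $Z_i$ would be bounded, contrary to Condition 5. Thus $e_i'<0$. Since $e_i\ge0$, it decreases to a limit $u_i(0)\ge0$ as $s\to\infty$.

(2) We have $\varphi_x'(s)=U-N^\top e(s)$, and $\varphi_x''>0$ by (1). As $s\to0$, Condition 5 gives $\varphi_x(s)\to+\infty$. As $s\to\infty$, we have $\varphi_x'(s)\to U-N^\top u(0)>0$, so again $\varphi_x(s)\to+\infty$. Hence $\varphi_x$ has a unique minimizer, which is the only zero of $\varphi_x'$.

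(3) The map takes values in $\mathcal X$ because $e_i(b)>u_i(0)$, and it is bijective by (2). It is smooth, and its Jacobian determinant $N^\top e'(b)$ does not vanish. ∎

## Appendix C. Proofs of the theorems

### C.1. Proof of Theorem 3.4

Define the numbers $\epsilon_j$ by

$$
(\theta-\theta^*)^\top\xi_j=\ln\frac{v_{\tilde j}}{v_j}-\epsilon_j .
\tag{C.1}
$$

We claim that $\epsilon_j=0$ for chemical reactions. For all other reactions, we claim that $\epsilon_j\ge0$, with equality if and only if $T=T_e$. Recall that $T^*=T_e$ whenever such reactions are present.

*Chemical reactions.* Since $b\,g(T)=-\ell(b)$, the rate in (2.1) is

$$
v_j=\tilde k_jT\,e^{-b\,g_j^{\rm AS}(T)}\,e^{y_{\sigma_j}^\top\eta}.
$$

By Condition 4, $\ln(v_{\tilde j}/v_j)=\ln(\tilde k_{\tilde j}/\tilde k_j)+\Gamma_j^\top\eta$. This vanishes at $x^*$, so it equals $\Gamma_j^\top(\eta-\eta^*)$. Moreover, $(b^*-b)\Delta\mathcal U_j=0$: either $\Delta\mathcal U_j=0$, or the network is isothermal and $T=T_e=T^*$. Thus $\epsilon_j=0$.

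*Mass fluxes.* Let $j$ be the inflow and $\tilde j$ the outflow of $X_i$. Condition 3 and the balance at $x^*$ give $v_{\tilde j}/v_j=N_i/N_i^*$. We also have

$$
\eta_i-\eta_i^*=\ln\frac{N_i}{N_i^*}+\int_{b^*}^b e_i(s)\,ds,\qquad
\xi_j=(e_i(b^*),\delta_i),\qquad \xi_{\tilde j}=-(e_i(b),\delta_i).
$$

Substitution into (C.1) gives

$$
\epsilon_j=\int_{b^*}^b\big(e_i(b^*)-e_i(s)\big)\,ds,\qquad
\epsilon_{\tilde j}=\int_{b^*}^b\big(e_i(s)-e_i(b)\big)\,ds .
$$

Both vanish for $b=b^*$. Both are positive for $b\ne b^*$, since $e_i$ is strictly decreasing.

*Heat exchange.* Here $\tilde j=j$, so

$$
\epsilon_j=(b-b^*)(T_e-T)=\frac{(T-T_e)^2}{\kappa TT_e}.
$$

This proves the claim. Now multiply (C.1) by $v_j$, sum over $j$, and symmetrize under $j\mapsto\tilde j$:

$$
(\theta-\theta^*)^\top f=-\frac12\sum_j(v_j-v_{\tilde j})\ln\frac{v_j}{v_{\tilde j}}-\sum_jv_j\epsilon_j\le0 .
\tag{C.2}
$$

Suppose that statement 1 holds. All rates are positive and every summand in (C.2) is nonnegative, so $v_j=v_{\tilde j}$ and $\epsilon_j=0$ for all $j$. In the open case this forces $T=T_e$. Statement 2 now follows from (3.1). Furthermore, $\theta-\theta^*$ is orthogonal to every $\xi_j$ by (C.1), and in the open case also to $(1,0)$, because $b=b^*$. These vectors span $\mathcal V$, which gives statement 4.

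Conversely, 2 implies 3 by Section 3.1, and 3 clearly implies 1. Finally, 4 implies 1 because $f\in\mathcal V$. ∎

### C.2. Proof of Theorem 4.2

Let $\mathcal P$ be an admissible class. By Theorem 3.4 and Proposition 4.1, $\mathcal P$ contains exactly one equilibrium $\bar x$, and it is detailed balanced.

Put $W=\mathcal D(\cdot,\bar x)$. By Proposition 3.2(1), $W(\bar x)=0$ and $W>0$ elsewhere. Since $\bar\theta-\theta^*\in\mathcal V^\perp$ and $f\in\mathcal V$, formula (3.4) and Theorem 3.4 give

$$
\dot W=(\theta-\bar\theta)^\top f=(\theta-\theta^*)^\top f<0\qquad\text{on }\mathcal P\setminus\{\bar x\}.
$$

Asymptotic stability follows from Lyapunov's standard argument, which we recall because it needs only continuity of $f$. Take a closed ball $B\subset\mathcal P$ centered at $\bar x$ in the affine space $\bar x+\mathcal V$. Choose $c>0$ smaller than every value of $W$ on the boundary sphere of $B$. Then $K=\{x\in B:W(x)\le c\}$ is a compact neighborhood of $\bar x$ in $\mathcal P$. A solution starting in $K$ remains in $\bar x+\mathcal V$ and cannot reach the sphere. It therefore stays in $K$ and exists for all $t\ge0$. Since $B$ may be arbitrarily small, $\bar x$ is stable.

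Along such a solution, $W$ decreases to a limit $W_\infty\ge0$. If $W_\infty>0$, the solution stays in the compact set $\{x\in K:W(x)\ge W_\infty\}$. On that set $\dot W$ is bounded above by a negative constant, contradicting $W\ge0$. Hence $W_\infty=0$. As $\bar x$ is the only zero of $W$ in the compact set $K$, the solution converges to $\bar x$. ∎
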